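\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Quasinormal modes of nonlinear electromagnetic black holes beyond null geodesics: the isospectral theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which nonlinear electrodynamics preserve the equality of the axial and polar quasinormal spectra of static magnetic black holes. Among parity invariant Lagrangians $L(F,G)$ obeying positivity and analyticity conditions, the answer is a one-parameter family, up to terms that do not affect linear perturbations. It contains Maxwell theory, and its nonlinear members are the regularized Maxwell (RegMax) theory supplemented with a definite $G^2$ term. In this family the gravito-electromagnetic equations decouple exactly, and the two spectra agree for every nonextremal black hole and every multipole $l\ge2$. In any other theory they differ for all sufficiently heavy black holes. For the converse we prove the null geodesic formula for the coupled system and obtain its next order. As an application, every nonextremal Born-Infeld black hole is shown to have a parity splitting of order $1/l$, given in closed form, although the theory has no birefringence.
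\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole rings down through its quasinormal modes (QNMs), whose complex frequencies (QNFs) depend only on the black hole and on the field equations. Two properties of this spectrum are often used to compare theories. The first is that, for large multipole number $l$, the QNFs are governed by the angular velocity $\Omega$ and the Lyapunov exponent $\lambda$ of the unstable circular null orbit \cite{FM,Cardoso}. The second is isospectrality: axial and polar perturbations obey different equations, yet they have the same QNFs. For the Reissner-Nordstr\"om (RN) black hole this follows from the decoupling found by Moncrief \cite{Moncrief} and the transformation of Chandrasekhar \cite{Chandra}. It has recently been extended to Kerr-Newman-de Sitter black holes \cite{Weller}.

In nonlinear electromagnetic (NLEM) theories light follows the null geodesics of effective metrics. Bret\'on and L\'opez \cite{BL} inserted the orbits of an effective metric in the eikonal formula and obtained QNFs for any Lagrangian $L(F)$. They later treated both polarizations in Euler-Heisenberg theory \cite{BL2}. This approach assumes the correspondence with geodesics, is limited to the eikonal order, and leaves out the coupling to the metric perturbations.

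The coupled equations were derived by Moreno and Sarbach \cite{MS} for $L(F)$, and by Nomura, Yoshida and Soda \cite{NYS} for $L(F,G)$. The work closest to ours is that of Chaverra, Degollado, Moreno and Sarbach \cite{CDMS}. They found numerically, for one family of Lagrangians, that isospectrality is lost, and related this to the two effective metrics. They also remarked that an explicit decoupling did not seem possible in the nonlinear case, which left open the existence of a transformation between the parities. Parity splitting has since been found for electromagnetic perturbations of a fixed metric \cite{TSA}, for quartic corrections to Maxwell theory \cite{NY}, and in further models \cite{Uktamov}. In higher curvature gravity, isospectrality in the eikonal limit has been linked to the absence of birefringence \cite{CD} and to duality \cite{Bah}. We know of no earlier NLEM theory shown to be exactly isospectral, and of no classification.

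Here we give both. Theorem~\ref{t2} exhibits a family of nonlinear theories whose perturbations decouple and are exactly isospectral. Its black holes are those of RegMax electrodynamics, a theory found earlier through its radiative and slowly rotating solutions \cite{Tahamtan,KTS,Hale}. Theorem~\ref{t3} shows that there are no other such theories. It rests on Theorem~\ref{t1}, which derives the formula of \cite{BL} from the coupled equations, together with its next order and an error bound.

Section II contains the perturbation equations and a factorized form of their potentials. Section III treats large multipoles, and Sect.~IV gives the classification. Examples are worked out in Sect.~V, and Sect.~VI contains the conclusions.

\section{QNMs and the master equations}

\subsection{The background}

We consider the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,[R-4L(F,G)],\qquad
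F=\tfrac14F_{\mu\nu}F^{\mu\nu},\quad G=\tfrac14F_{\mu\nu}{*F}^{\mu\nu},
\end{equation}
with $L$ even in $G$ and smooth near an interval $0<F<F_*$ of the axis $G=0$. On that axis we define
\begin{equation}
y=(2F)^{1/4},\qquad \kappa_+=1+\frac{2FL_{FF}}{L_F},\qquad
\kappa_-=\Big(1-\frac{2FL_{GG}}{L_F}\Big)^{-1}.
\end{equation}
We call $L$ \emph{admissible} if on this interval
\begin{itemize}
\item[(i)] $L_F>0$, and $L\to0$ as $F\to0$;
\item[(ii)] $\kappa_\pm$ are positive real analytic functions of $y$, including at $y=0$, and $\kappa_+(0)>1/2$.
\end{itemize}
The last inequality makes the field energy converge at infinity. The Maxwell, Born-Infeld, Euler-Heisenberg, Bardeen and Bronnikov Lagrangians are admissible for a suitable $F_*$. All Lagrangians below are assumed admissible.

The solution with mass $M$ and magnetic charge $Q>0$ has $G=0$, $y=\sqrt Q/r$ and
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad
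f=1-\frac{2M}r+\frac2r\int_r^\infty \bar r^2L\,d\bar r .
\end{equation}
By a black hole we mean a solution in which $f$ has a largest zero $r_h$, with $f'(r_h)>0$ and $F(r_h)<F_*$. An electric black hole is a magnetic black hole of the Legendre dual theory \cite{MS,NY}, so our results apply to it with $L$ replaced by the dual Lagrangian.

A prime denotes $d/dr$, and a subscript $x$ denotes the derivative with respect to the tortoise coordinate, $dx=dr/f$. The functions
\begin{equation}
a=2-2f+rf',\qquad s=\frac{2Q\sqrt{L_F}}{r}
\end{equation}
satisfy
\begin{equation}\label{bg}
(ra)'=s^2,\qquad s'=-\frac{\kappa_+s}{r},\qquad \lim_{r\to\infty}ra=6M .
\end{equation}
Since $a(r_h)>2$, we have $a>0$ for all $r\ge r_h$.

\subsection{The perturbations}

For $l\ge2$ let $\Lambda=l(l+1)$, $\mu=\sqrt{\Lambda-2}$, $D=\mu^2+a$ and
\begin{equation}
v=\begin{pmatrix}\mu\\-s\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
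w=\frac fr(1-\kappa_+\Pi)={\rm diag}(w_1,w_2).
\end{equation}
We label the polar ($+$) and axial ($-$) sectors by the parity of the metric perturbation. In each sector a gravitational and an electromagnetic amplitude form a vector $\Psi$ obeying
\begin{equation}\label{master}
-\Psi_{xx}+V_\pm\Psi=\omega^2\Psi .
\end{equation}
With braces denoting the anticommutator, the potentials are
\begin{align}
V_-={}&w^2-w_x+\frac f{r^2}\big[\Lambda\kappa_-\Pi+vv^T\big],\label{Vm}\\
V_+={}&w^2+w_x+\frac f{r^2}\Big[\Lambda\kappa_+\Pi
+\Big(\frac{D-2rf'}{D}+\frac{2f\,v^Tv}{D^2}\Big)vv^T+\frac{2f\kappa_+}{D}\{\Pi,vv^T\}\Big].\label{Vp}
\end{align}
We take these equations from the literature. For $L(F)$ they are the magnetic form of Eqs.~(26) and (47) of \cite{MS}. For $L(F,G)$ they are Eqs.~(9)--(20) of \cite{NY}, derived in \cite{NYS}, up to the sign of one amplitude. For the comparison, note that $D-2rf'=\mu^2+1-f+2r^2L$ and $w_2=\frac12(\ln L_F)_x$.

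The two potentials have a common structure. Let $\Gamma=vv^T/(rD)$. By (\ref{bg}) we have $v'=-\kappa_+\Pi v/r$ and $(rD)'=v^Tv$, so that
\begin{equation}\label{Gam}
\Gamma'=-\frac{\kappa_+}{r}\{\Pi,\Gamma\}-\Gamma^2 .
\end{equation}
Hence the terms of (\ref{Vp}) that contain $v$ add up to $fvv^T/r^2-2(f\Gamma)_x$. Now put $X=w-f\Gamma$. Equation (\ref{Gam}) and $rf'=a-2+2f$ give
\begin{equation}
(f\Gamma)_x=\frac{f(a-2)}{r}\Gamma+w^2-X^2 .
\end{equation}
Since $vv^T=r(\Lambda+a-2)\Gamma$, this is the same as
$w^2+fvv^T/r^2-(f\Gamma)_x=X^2+\Lambda f\Gamma/r$. Substitution in (\ref{Vm}) and (\ref{Vp}) yields, for every Lagrangian,
\begin{equation}\label{fact}
V_\pm=X^2\pm X_x+\frac{\Lambda f}{r}K_\pm,\qquad
K_\pm=\Gamma+\frac{\kappa_\pm}{r}\Pi,\qquad X=f\Big(\frac1r-K_+\Big).
\end{equation}

\subsection{The frequencies}

For ${\rm Im}\,\omega>0$, Eq.~(\ref{master}) has matrix solutions asymptotic to $e^{-i\omega x}$ at the horizon and to $e^{i\omega x}$ at infinity. Let ${\cal W}_\pm(\omega)$ be their Wronskian determinant. The QNFs are the zeros of its analytic continuation, which for ${\rm Re}\,\omega>0$ is taken through the positive real axis.

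Near the horizon $r$ is a holomorphic function of $e^{f'(r_h)x}$. At infinity $f$ is holomorphic in a sector, where $x=r+O(\ln r)$ can be inverted. The potentials therefore extend holomorphically to a region $|{\rm Im}\,x|<\theta_0(1+|{\rm Re}\,x|)$, in which they decay at least as $|x|^{-2}$.

We can then use the standard description of QNFs by complex scaling \cite{BCD,SZ}. Take a line $x=x_c+e^{i\theta}\sigma$, with $x_c$ and $\sigma$ real and $\theta>0$ small. If ${\rm Im}(\omega e^{i\theta})>0$, the solutions that decay at its two ends are the ones just defined. Such an $\omega$ is thus a QNF exactly when (\ref{master}) has a nonzero square integrable solution on the line.

\section{QNMs of NLEM black holes from the effective metrics}

The radial potentials for null geodesics of the background metric and of the two effective metrics are
\begin{equation}
U_0=\frac f{r^2},\qquad U_\pm=\kappa_\pm U_0 .
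\end{equation}
The factor $\kappa_+$ is the $G_m$ of \cite{BL}. Put $h=\Lambda^{-1/2}$. By (\ref{fact}), $V_+=V_-+2X_x+\Lambda(U_+-U_-)\Pi$ and $X=w_2\Pi+O(h)$. Together with (\ref{Vm}) this gives, uniformly on the rotated line,
\begin{equation}\label{exp}
h^2V_\pm=\begin{pmatrix}U_0&0\\0&U_\pm\end{pmatrix}
-h\,sU_0\begin{pmatrix}0&1\\1&0\end{pmatrix}
+h^2\begin{pmatrix}-aU_0&0\\0&d_\pm\end{pmatrix}+O(h^3),
\end{equation}
where $d_\pm=s^2U_0+w_2^2\pm(w_2)_x$.

We call one of these potentials $U$ \emph{single-peaked} if its only critical point outside the horizon is a nondegenerate maximum, located at $r=r_c$, $x=x_c$. The parameters of the corresponding orbit are
\begin{equation}
\Omega^2=U(r_c),\qquad \lambda^2=-\frac{U_{xx}}{2U}\Big|_{r_c}.
\end{equation}
We call a second potential $\tilde U$ \emph{nontrapping} relative to $U$ if
\begin{equation}\label{nt}
(x-x_c)\tilde U_x<2(\Omega^2-\tilde U)\qquad\text{wherever }\tilde U\le\Omega^2 .
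\end{equation}
This implies $\tilde U(r_c)\ne\Omega^2$.

There is a simple sufficient condition. Let
\begin{equation}\label{N}
N=r^4U_0'=r(a-2).
\end{equation}
By (\ref{bg}), $N'=s^2-2$ is strictly decreasing. Also $N(r_h)>0$ and $N\to-\infty$. So $N$ has exactly one zero, $N'<0$ wherever $N\le0$, and $U_0$ is single-peaked. If $U_\pm$ is single-peaked and $\kappa_\pm(r_c)<1$, the set $\{U_0>\Omega^2\}$ is an interval containing $x_c$, outside which $(x-x_c)(U_0)_x<0$. Thus $U_0$ is nontrapping whenever light is subluminal on its circular orbit.

Assume now that $U=U_\pm$ is single-peaked and that $U_0$ is nontrapping. We locate the QNFs in four steps. The method is the barrier-top analysis of \cite{BCD,Sj}, applied to scalar fields on black holes in \cite{SZ}. Formal eikonal expansions for coupled systems appear in \cite{GS,Hui}. We write
\begin{equation}
P=-h^2e^{-2i\theta}\partial_\sigma^2+h^2V_\pm(x_c+e^{i\theta}\sigma),\qquad
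p[U]=-h^2e^{-2i\theta}\partial_\sigma^2+U(x_c+e^{i\theta}\sigma),
\end{equation}
and look for eigenvalues $z=h^2\omega^2$ of $P$. The angle $\theta$ is small and fixed, and norms are those of $L^2$.

\emph{Step 1: a nontrapping channel.} Let $\tilde U$ satisfy (\ref{nt}). The symbol of $e^{2i\theta}(p[\tilde U]-\Omega^2)$ is $\xi^2-\Phi(\sigma)$, where
\begin{equation}
\Phi=\Omega^2-\tilde U+i\theta\big[2(\Omega^2-\tilde U)-\sigma\tilde U_x\big]+O(\theta^2).
\end{equation}
The right side is evaluated at $x_c+\sigma$, and the error is uniform by Cauchy's estimates. The larger of $\tilde U-\Omega^2$ and the square bracket is positive by (\ref{nt}), and it tends to $2\Omega^2$ at both ends. It therefore has a positive lower bound. For small $\theta$, $\Phi$ then stays a positive distance from $[0,\infty)$, and $|\xi^2-\Phi|\gtrsim1+\xi^2$.

An elliptic semiclassical operator has a uniformly bounded inverse for small $h$ (\cite{Zworski}, Sect.~4.7). Hence $(p[\tilde U]-z)^{-1}=O(1)$ for $z$ in a fixed neighborhood of $\Omega^2$. By (\ref{exp}), a sector in which \emph{both} diagonal potentials satisfy (\ref{nt}) has no eigenvalue in that neighborhood for large $l$.

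\emph{Step 2: the channel with the peak.} Let $m=\min(\sigma^2,1)$. In the same way,
\begin{equation}
{\rm Re}\big\{ie^{i\theta}[U(x_c+e^{i\theta}\sigma)-\Omega^2]\big\}
=\theta\,[\Omega^2-U-\sigma U_x]+O(\theta^2m)\gtrsim\theta m ,
\end{equation}
because $U$ is single-peaked. Put $\sigma=\sqrt h\,\tau$ and $m_h=m/h$, and write
\begin{equation}
q_h=\frac{ie^{i\theta}}h\,(p[U]-\Omega^2)=-ie^{-i\theta}\partial_\tau^2+W_h .
\end{equation}
We have ${\rm Re}(ie^{-i\theta})>0$ and ${\rm Re}\,W_h\gtrsim m_h$. The real part of the quadratic form of $q_h^*+1$ then shows that $(q_h+1)^{-1}m_h^{1/2}=O(1)$. Taylor's theorem gives
\begin{equation}
|W_h-W_0|\lesssim\sqrt h\,m_h^{1/2}\tau^2,\qquad W_0=-ie^{3i\theta}\Omega^2\lambda^2\tau^2 .
\end{equation}
The operator $q_0$ with potential $W_0$ is a complex harmonic oscillator \cite{Davies}. Its resolvent is compact, $\tau^2(q_0+1)^{-1}$ is bounded, and the spectrum of $-ie^{-i\theta}q_0$ consists of the algebraically simple eigenvalues $\zeta_n=-i(2n+1)\Omega\lambda$, $n\ge0$. It follows that
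\begin{equation}\label{nr}
(q_h+1)^{-1}-(q_0+1)^{-1}=(q_h+1)^{-1}(W_0-W_h)(q_0+1)^{-1}=O(\sqrt h).
\end{equation}

Fix an integer $n_0\ge1$. From the disc $|z-\Omega^2|\le2n_0\Omega\lambda h$ remove the discs of radius $\Omega\lambda h/2$ centered at $\Omega^2+h\zeta_n$, $n<n_0$. By (\ref{nr}), $(p[U]-z)^{-1}=O(1/h)$ on what remains, and the spectral projector of each small disc has rank one.

\emph{Step 3: the coupling.} Let $P_0={\rm diag}(p[U_0],p[U])$ and $T={\rm diag}(1,h^{-1/2})$. On the perforated disc, $T^{-1}(P_0-z)^{-1}T^{-1}=O(1)$. By (\ref{exp}), $T(P-P_0)T=O(\sqrt h)$. The Neumann series gives
\begin{equation}
(P-z)^{-1}=(P_0-z)^{-1}+O(h^{-1/2}).
\end{equation}
On integrating around a small circle, we see that the projectors of $P$ and $P_0$ differ by $O(\sqrt h)$. So $P$ has exactly one eigenvalue $z_n$ in each small disc, with a rank one projector $E_n=O(1)$, and it has no other eigenvalue in the large disc.

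\emph{Step 4: the value of $z_n$.} We look for an approximate solution of the form
\begin{equation}
\Psi=\sum_{j=0}^3h^{j/2}\begin{pmatrix}h\,\psi_j(\tau)\\ \phi_j(\tau)\end{pmatrix},\qquad
z=\Omega^2+h\zeta_n+h^2\eta_n .
\end{equation}
Here $\phi_0$ is the $n$th eigenfunction of $q_0$. The functions $\psi_j$ and $\phi_j$ are polynomials of parity $(-1)^{n+j}$ multiplied by its Gaussian factor.

Since $U_0(r_c)\ne\Omega^2$, the first row of $(P-z)\Psi=0$ fixes each $\psi_j$ algebraically. In particular, $\psi_0=[sU_0/(U_0-\Omega^2)]_{r_c}\phi_0$. The second row is the perturbation problem for an oscillator, which is solved in the basis of Hermite functions. Its solvability conditions for $j=1$ and $j=3$ hold by parity. The one for $j=2$ gives
\begin{equation}
\eta_n=A_n+\Big[d_\pm-\frac{s^2U_0^2}{U_0-\Omega^2}\Big]_{r_c}.
\end{equation}
The term $A_n$ is the usual shift due to the cubic and quartic terms of $U$ \cite{IW},
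\begin{equation}
A_n=\Big[\frac{U_{xxxx}}{8U_{xx}}\Big(\nu^2+\frac14\Big)
-\frac{U_{xxx}^2}{288\,U_{xx}^2}(7+60\nu^2)\Big]_{r_c},\qquad \nu=n+\tfrac12 .
\end{equation}

The Taylor remainders are bounded by polynomials in $\tau$, so $(P-z)\Psi=O(h^3)$ in $L^2(d\tau)$. The resolvent bound on the small circle then gives $(1-E_n)\Psi=O(h^2)$, so $\|E_n\Psi\|$ is bounded below. From $(z_n-z)E_n\Psi=E_n(P-z)\Psi$ we obtain $z_n-z=O(h^3)$. Using $\Omega^2=(\kappa_\pm U_0)(r_c)$, we have proved the following.

\begin{theorem}\label{t1}
Let $U_\pm$ be single-peaked and let $U_0$ be nontrapping relative to it, as is the case if $\kappa_\pm(r_c)<1$. Fix $n_0\ge1$. For large $l$, the sector $\pm$ has exactly $n_0$ QNFs with ${\rm Re}\,\omega>0$ and $|\omega^2-\Lambda\Omega^2|\le2n_0\Omega\lambda\sqrt\Lambda$. For $n=0,\dots,n_0-1$ they are given by
\begin{equation}\label{main}
\omega_{n\pm}^2=\Lambda\Omega^2-i(2n+1)\Omega\lambda\sqrt\Lambda+A_n
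+\Big[w_2^2\pm(w_2)_x-\frac{\Omega^2s^2}{1-\kappa_\pm}\Big]_{r_c}+O(l^{-1}).
\end{equation}
\end{theorem}

The first two terms give $\omega=\Omega(l+\frac12)-i(n+\frac12)\lambda+O(l^{-1})$. In the polar sector this is the formula of \cite{BL}, with $l$ replaced by $l+\frac12$. The full expression fixes $\omega$ up to $O(l^{-2})$. The last term in the bracket comes from the coupling to gravity. The error estimate refers to a fixed black hole and is not uniform as $\kappa_\pm\to1$.

If $\kappa_+\equiv\kappa_-=\kappa$, the two sectors have the same orbit, and only the term $\pm(w_2)_x$ distinguishes them. Since $w_2=U\,(r/\kappa-r)$ and $U'(r_c)=0$,
\begin{equation}\label{split}
\omega_{n+}-\omega_{n-}=\frac{\Omega f(r_c)}{l}\Big(\frac r\kappa-r\Big)'_{r_c}+O(l^{-2}).
\end{equation}

\section{Isospectral NLEM theories}

\subsection{Exact decoupling and isospectrality}

Equation (\ref{split}) singles out the case $\kappa_+=\kappa_-=(1+\gamma y)^{-1}$ with $\gamma$ constant. Integrating the definitions of $\kappa_\pm$, and absorbing a positive constant in the normalization of the field, we find
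\begin{equation}\label{Liso}
L(F,G)=\int_0^y\frac{2\bar y^3\,d\bar y}{(1+\gamma\bar y)^2}
-\frac{\gamma\,G^2}{2y^3(1+\gamma y)^2}+O(G^4),\qquad y=(2F)^{1/4},
\end{equation}
on the range $1+\gamma y>0$. The first term is the magnetic RegMax Lagrangian \cite{Hale}, and it reduces to $F$ for $\gamma=0$. The terms $O(G^4)$ enter neither the background nor its linear perturbations.

Let $r_0=\gamma\sqrt Q$. Then $L_F=r^2/(r+r_0)^2$, and (\ref{bg}) gives
\begin{equation}
\frac{\kappa_\pm}r=\frac1{r+r_0},\qquad s=\frac{2Q}{r+r_0},\qquad
rD=\mu^2r+6M-\frac{4Q^2}{r+r_0}.
\end{equation}
The matrices $K_+$ and $K_-$ of (\ref{fact}) are both equal to
\begin{equation}
K=\frac1{rD}\begin{pmatrix}\mu^2&-\mu s\\-\mu s&s^2\end{pmatrix}+\frac{\Pi}{r+r_0},
\qquad \det K=\frac{\mu^2}{rD\,(r+r_0)} .
\end{equation}
The inverse is linear in $r$:
\begin{equation}\label{C}
K^{-1}=\begin{pmatrix}[rD+(r+r_0)s^2]/\mu^2&\ (r+r_0)s/\mu\\ (r+r_0)s/\mu&r+r_0\end{pmatrix}=r+C,
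\qquad
C=\begin{pmatrix}6M/\mu^2&\ 2Q/\mu\\2Q/\mu&r_0\end{pmatrix}.
\end{equation}
Hence $X=fC(r+C)^{-1}/r$, and both potentials are functions of the constant symmetric matrix $C$. Its eigenvalues $c_1,c_2$ are given by
\begin{equation}\label{cj}
\mu^2c_{1,2}=3M+\tfrac12\mu^2r_0\pm\sqrt{\big(3M-\tfrac12\mu^2r_0\big)^2+4\mu^2Q^2}.
\end{equation}
The constant rotation that diagonalizes $C$ turns (\ref{master}) into scalar equations with potentials
\begin{equation}\label{scalar}
V^\pm_j=\Lambda u_j+c_j^2u_j^2\pm c_j(u_j)_x,\qquad u_j=\frac{f}{r(r+c_j)},\qquad j=1,2 .
\end{equation}
Since $K$ is positive definite for $r\ge r_h$, we have $r+c_j>0$ there. So $u_j$ is regular and vanishes at both ends.

The potentials (\ref{scalar}) have the form to which Chandrasekhar's argument \cite{Chandra} applies. If $c_j=0$, they coincide. Otherwise put $k=\Lambda/(2c_j)$ and $Z=c_ju_j+k$, so that $V_j^\pm=Z^2\pm Z_x-k^2$. For a solution $\psi$ of the axial equation, $\tilde\psi=\psi_x+Z\psi$ satisfies
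\begin{equation}\label{darboux}
\tilde\psi_x=Z\tilde\psi-(\omega^2+k^2)\psi .
\end{equation}
Differentiating once more shows that $\tilde\psi$ solves the polar equation. By (\ref{darboux}), the map $\psi\mapsto\tilde\psi$ multiplies Wronskians by $\omega^2+k^2$. It also multiplies the asymptotic forms $e^{\pm i\omega x}$ by $k\pm i\omega$. These factors cancel, so the Wronskians of the normalized solutions agree for $\omega\ne\pm ik$, and hence everywhere by analyticity.

\begin{theorem}\label{t2}
For every black hole of the theory (\ref{Liso}) and every $l\ge2$, the gravito-electromagnetic perturbations reduce to four scalar equations with potentials (\ref{scalar}), and ${\cal W}_+\equiv{\cal W}_-$. The axial and polar QNFs coincide, with multiplicities, and so do the transmission amplitudes.
\end{theorem}

The polar potential does not contain $L_{GG}$, so the polar equations also decouple in the original RegMax theory. This property characterizes the RegMax backgrounds. Suppose that, for one black hole and infinitely many $l$, a constant matrix diagonalizes $V_+$. The matrices $V_+(r)$ then commute, so $(V_{+,22}-V_{+,11})/(\mu V_{+,12})$ does not depend on $r$. By (\ref{exp}) this ratio tends to $(1-\kappa_+)/s$ as $l\to\infty$, and the limit must be a constant $B$. Equation (\ref{bg}) gives $[1/(rs)]'=-B/r^2$. Thus $1/s$ is linear in $r$, and $L_F\propto r^2/(r+r_0)^2$ outside the horizon.

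\subsection{The converse}

We first check that the hypotheses of Theorem~\ref{t1} hold for heavy black holes. Fix $L$ and $Q$, let $M\to\infty$, and measure lengths in units of $M$. Then $f\to1-2/r$ and $\kappa_\pm\to\kappa_\pm(0)$ uniformly on $r\ge1$, together with all derivatives in $\ln r$. So there is a simple horizon near $r=2$, and $r^3U_\pm'\to\kappa_\pm(0)(6/r-2)$. Both $U_\pm$ are therefore single-peaked for large $M$, with $r_c\to3$.

Let $U$ be one of them, and let $\tilde U=gU$ be any of $U_0,U_+,U_-$. We claim that if $g\not\equiv1$, then $\tilde U$ is nontrapping relative to $U$ for large $M$. By analyticity, $g-1=g_jy^j(1+O(y))$ with $g_j\ne0$ and $j\ge0$. Hence $\delta=g(r_c)-1$ is of exact order $M^{-j}$, while $g_x=O(\epsilon)$ with $\epsilon=M^{-\max(j,1)}$. In particular $\epsilon^2=o(|\delta|)$. Put $\sigma=x-x_c$ and consider three regions.
\begin{enumerate}
\item As $|\sigma|\to\infty$, both $\tilde U$ and $\sigma\tilde U_x$ tend to zero uniformly in $M$. So (\ref{nt}) holds for $|\sigma|>\sigma_1$, with $\sigma_1$ independent of $M$.
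\item For $|\sigma|\le\sigma_1$ we have $-\sigma gU_x\gtrsim\sigma^2$ and $\sigma g_xU=O(\epsilon|\sigma|)$. So $\sigma\tilde U_x<0$ when $\sigma_2\epsilon<|\sigma|\le\sigma_1$, for a suitable constant $\sigma_2$, and (\ref{nt}) holds there.
\item For $|\sigma|\le\sigma_2\epsilon$ we have $\tilde U-\Omega^2=\delta\,\Omega^2+O(\epsilon^2)$ and $\sigma\tilde U_x=O(\epsilon^2)$. If $\delta>0$, then $\tilde U>\Omega^2$ and there is nothing to check. If $\delta<0$, the inequality in (\ref{nt}) holds.
\end{enumerate}
This proves the claim. Suppose now that $L$ is not of the form (\ref{Liso}). There are two cases.

If $\kappa_+\not\equiv\kappa_-$, at least one of them is not identically $1$. Take $U$ to be the corresponding potential. By the claim, the other two potentials are nontrapping relative to $U$. Theorem~\ref{t1} gives QNFs with $\omega^2/\Lambda\to\Omega^2$ in the sector of $U$. By Step 1, the other sector has none with $\omega^2/\Lambda$ near $\Omega^2$.

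If $\kappa_+\equiv\kappa_-=\kappa$, then $r/\kappa-r$ is not constant, for otherwise $L$ would be (\ref{Liso}). In particular $\kappa\not\equiv1$, and Theorem~\ref{t1} applies to both sectors. The function $(r/\kappa-r)'$ is analytic in $y$ at $y=0$ and is not identically zero. It is therefore nonzero at $r_c$ for large $M$. For $n_0=1$, each sector has exactly one QNF in the disc of Theorem~\ref{t1}, and by (\ref{split}) the two are different.

\begin{theorem}\label{t3}
The black holes of an admissible theory are all isospectral if and only if $L$ has the form (\ref{Liso}), up to the normalization of the field. For any other admissible theory and any $Q>0$ there is an $M_0$ such that, for each $M>M_0$, the axial and polar spectra differ for all sufficiently large $l$.
\end{theorem}

Two consequences follow. If $L$ depends only on $F$, then $\kappa_-=1$, so Maxwell theory is the only isospectral one. If $L$ is analytic in $(F,G)$ at the origin, then $\kappa_\pm$ are functions of $y^4$, so isospectrality requires $\gamma=0$ and $L=F+O(G^4)$.

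\section{Examples}

\subsection{Reissner-Nordstr\"om black hole}

For $r_0=0$, Eq.~(\ref{cj}) gives $\mu^2c_{1,2}=3M\pm\sqrt{9M^2+4\mu^2Q^2}$. The potentials (\ref{scalar}) are then those of Moncrief \cite{Moncrief}, in the form given by Chandrasekhar \cite{Chandra}.

\subsection{RegMax black hole}

For $r_0>0$ the metric function is \cite{Hale}
\begin{equation}
f=1-\frac{2M}r+\frac{4Q^2}{3r_0r}-\frac{2Q^2}{r_0^2}+\frac{4Q^2r}{r_0^3}
-\frac{4Q^2r^2}{r_0^4}\ln\Big(1+\frac{r_0}r\Big).
\end{equation}
In the theory (\ref{Liso}) both polarizations are subluminal on this background, with $U_\pm=U=f/[r(r+r_0)]$.

The exact potentials provide a check of (\ref{main}). For large $l$ we have $c_1=r_0+4Q^2/(\mu^2r_0)+O(l^{-4})$, and so
\begin{equation}
V_1^\pm=\Lambda U+r_0^2U^2\pm r_0U_x-\frac{4Q^2U}{r_0(r+r_0)}+O(l^{-2}).
\end{equation}
Since $w_2=r_0U$ and $s^2/(1-\kappa_\pm)=4Q^2/[r_0(r+r_0)]$, the terms of order one are exactly the bracket in (\ref{main}).

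\subsection{Born-Infeld black hole}

The Lagrangian $L=b^2\big(\sqrt{1+2F/b^2-G^2/b^4}-1\big)$ has
\begin{equation}
\kappa_+=\kappa_-=\kappa=\Big(1+\frac\beta{r^4}\Big)^{-1}<1,\qquad \beta=\frac{Q^2}{b^2}.
\end{equation}
No restriction on the mass is needed in this case. With $N$ as in (\ref{N}), the potential $U=\kappa U_0$ satisfies
\begin{equation}
U'=\frac{\kappa^2}{r^5}\,Y,\qquad Y=\Big(r+\frac\beta{r^3}\Big)N+4\beta U_0,\qquad
Y'=\frac{rN'+N}{\kappa}.
\end{equation}
At a zero of $Y$ outside the horizon we have $N<0$, hence $N'<0$ and $Y'<0$. Every critical point of $U$ is thus a nondegenerate maximum, so there is only one. Theorem~\ref{t1} applies, and (\ref{split}) becomes
\begin{equation}\label{BI}
\omega_{n+}-\omega_{n-}=-\frac{3Q^2f(r_c)}{b^2r_c^4}\,\frac{\Omega}{l}+O(l^{-2}).
\end{equation}

Therefore no nonextremal charged Born-Infeld black hole is isospectral. At large $l$ the polar electromagnetic modes oscillate more slowly than the axial ones, by an amount that to leading order is independent of $n$. Since the theory is duality invariant \cite{GR}, Eq.~(\ref{BI}) also holds for electric and dyonic black holes, with $Q^2=Q_e^2+Q_m^2$.

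\subsection{Euler-Heisenberg, Bardeen and Bronnikov Lagrangians}

For the Euler-Heisenberg Lagrangian $L=F-\alpha(F^2+\frac74G^2)$ one finds $\kappa_+=1-4\alpha F+O(F^2)$ and $\kappa_-=1-7\alpha F+O(F^2)$. The Bardeen and Bronnikov Lagrangians used in \cite{BL} have $\kappa_-=1$ and $\kappa_+\not\equiv1$. All three fall under the first case of Sect.~IV\,B. Their heavy black holes have QNFs of one parity whose distance from the spectrum of the other parity grows linearly with $l$.

\section{Conclusions}

We have derived the effective metric formula for the QNFs from the coupled Einstein-NLEM equations and extended it by one order. The additional order shows that the absence of birefringence does not ensure isospectrality, even together with duality invariance. Born-Infeld theory has both properties, and its spectra are split as in (\ref{BI}).

Requiring this splitting to vanish leaves only the Lagrangians (\ref{Liso}). For them the degeneracy is exact at every multipole $l\ge2$ and every overtone. In the mixing matrix (\ref{C}), the nonlinearity changes a single entry of the RN expression.

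The converse classifies theories, and it does not exclude an accidental degeneracy of a particular light black hole in some other theory. Also, the Lagrangian (\ref{Liso}) is determined only through order $G^2$ and, like RegMax itself, it is not analytic in $F$ at zero field. Whether it has a completion that is causal on all backgrounds, and whether isospectrality survives rotation, are questions we have not addressed.

\end{document}
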